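\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}

\title{Chords of longest cycles and a conjecture of Harvey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen conjectured in 1976 that every longest cycle of a $3$-connected graph has a chord. In 2017, Harvey proposed a Dirac-type counterpart with no connectivity assumption: in a graph on $n$ vertices with minimum degree at least $\sqrt n$, every longest cycle has a chord.

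We prove Harvey's conjecture for every $n\ge5$, which is the whole range in which it can hold. We also find the exact threshold for large degrees. If a graph with minimum degree $\delta\ge44$ has a chordless longest cycle, then it has at least $(\delta+1)^2$ vertices, and only one graph attains this bound. The main ingredient is an average-degree estimate for the blocks of a component outside a longest cycle. It adapts the local method that Ma, Ning and Zhao used for Bondy's conjecture.
\end{abstract}

\section{Introduction}

A \emph{chord} of a cycle is an edge joining two vertices that lie on the cycle but are not consecutive on it. Thomassen's conjecture from 1976 (see~\cite{Th89}) that every longest cycle of a $3$-connected graph has a chord is among the best known open problems on longest cycles. It has been confirmed for cubic graphs~\cite{Th97,Th18}, for graphs with no $K_{3,3}$-minor~\cite{Bir}, and for graphs whose circumference is close to their order~\cite{WZ}.

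A large minimum degree can replace connectivity. By Dirac's theorem~\cite{Dirac}, the longest cycles of a graph on $n\ge5$ vertices with minimum degree at least $n/2$ are Hamiltonian, and so they have chords. Harvey~\cite{Harvey} showed that a minimum degree of about $2.52\sqrt n$ already forces a chord in every longest cycle, and he conjectured the following.

\begin{conjecture}[Harvey~\cite{Harvey}]\label{conj}
If $G$ is a graph on $n$ vertices with $\delta(G)\ge\sqrt n$, then every longest cycle of $G$ has a chord.
\end{conjecture}

The cycles of length three and four show that one must assume $n\ge5$. The bound comes from an example of Harvey. For $\delta\ge3$, let $G_\delta$ consist of $\delta+1$ disjoint copies of $K_{\delta+1}$ and a cycle through exactly one vertex of each copy. This graph has $n=(\delta+1)^2$ vertices and minimum degree $\sqrt n-1$, and the added cycle is longest and chordless. Conjecture~\ref{conj} is listed as open by Wu and Zhang~\cite{WZ}. Collins and Pokrovskiy have announced work on this problem in a talk abstract~\cite{CP}; we have not seen a full account of it.

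Our first result settles the conjecture.

\begin{theorem}\label{thm:harvey}
Let $G$ be a graph on $n\ge5$ vertices with $\delta(G)\ge\sqrt n$. Then every longest cycle of $G$ has a chord.
\end{theorem}

The conjecture says nothing about orders strictly between $\delta^2$ and $(\delta+1)^2$. Our second result closes this gap for large $\delta$ and identifies the extremal graph.

\begin{theorem}\label{thm:sharp}
Let $G$ be a graph on $n$ vertices with minimum degree $\delta\ge44$. If some longest cycle of $G$ has no chord, then $n\ge(\delta+1)^2$, with equality only if $G\cong G_\delta$.
\end{theorem}

\noindent The constant $44$ is chosen for convenience, but the statement is false for $\delta=3$; see Section~\ref{sec:conc}.

Our approach comes from the proof by Ma, Ning and Zhao~\cite{MNZ} of the minimum-degree form of Bondy's conjecture for large graphs, which in turn builds on the attachment argument of Fan~\cite{Fan}. They examine a single component $H$ outside a longest cycle $C$. Each vertex of $H$ spends its degree either on $C$ or inside $H$. The first kind of edge produces many attachments, and the second produces long paths between attachments, through average-degree estimates in the blocks of $H$. We use this trade-off, together with their device of collapsing the rest of $H$ onto one block. In~\cite{MNZ} it yields a lower bound on the length of $C$. Here the long segments of $C$ that it creates are used to restrict all the \emph{other} components, and this yields a lower bound on the order of the graph. Apart from elementary facts, the only result we quote is Fan's Theorem~\ref{thm:fan}.

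Section~\ref{sec:red} reduces the two theorems to four statements about the components outside $C$ and outlines their proofs. Section~\ref{sec:pre} contains notation and basic lemmas. The estimates for a single component are proved in Section~\ref{sec:local} and applied in Section~\ref{sec:proofs}. Section~\ref{sec:conc} gives two examples and two problems.

\section{Reduction and proof sketch}\label{sec:red}

From here to the end of Section~\ref{sec:proofs}, $G$ is a graph on $n$ vertices with minimum degree $\delta\ge3$, and $C$ is a chordless longest cycle of $G$, of length $c$. A \emph{component} means a component of $G-V(C)$, unless another graph is named.

An \emph{attachment} of a component $H$ is a vertex of $C$ with a neighbor in $H$. Let $t(H)$ be the number of attachments. Following~\cite{Fan,MNZ}, two attachments are \emph{strongly attached} if they are joined to $H$ by two disjoint edges. Let $\tau(H)$ be the largest size of a set of pairwise strongly attached attachments.

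\begin{definition}
For an integer $q\ge3$, a component $H$ is {\bf $q$-thin} if $t(H)\le q-1$ and, in the case $\tau(H)\ge2$, also $t(H)+\tau(H)\le q-1$.
\end{definition}

The following theorem is the heart of the paper.

\begin{theorem}\label{thm:key}
If every component is $\delta$-thin, then one of the following holds.
\begin{enumerate}[label=(\alph*),leftmargin=2.3em]
\item $n\ge\max\{c(\delta-1),\,\delta^2+1\}$.
\item $n\ge\delta+1+(\delta-1)\tau g$ for some integers $\tau\ge2$ and $g\ge\max\{3,\delta-2\tau+1\}$.
\end{enumerate}
\end{theorem}

The next two propositions verify its hypothesis, and the third deals with short cycles.

\begin{proposition}\label{prop:thin}
If $n\le\delta^2$, then every component is $\delta$-thin.
\end{proposition}

\begin{proposition}\label{prop:thin2}
If $\delta\ge44$, $n\le(\delta+1)^2$ and $c\ge\delta+4$, then every component has at most $(\delta-1)/2$ attachments, and hence is $\delta$-thin.
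\end{proposition}

\begin{proposition}\label{prop:short}
If $\delta\ge15$ and $c\le\delta+3$, then $n\ge(\delta+1)^2$, with equality only if $G\cong G_\delta$.
\end{proposition}

\medskip
\noindent{\bf\underline{Proof of the reductions.}}

\begin{proof}[Proof of Theorem~\ref{thm:harvey}]
A counterexample has $\delta\ge3$ and $n\le\delta^2$. By Proposition~\ref{prop:thin}, Theorem~\ref{thm:key} applies, and (a) is impossible. In (b) we have
\[
\tau g\ge2\tau+2(g-2)\ge2\tau+g-1\ge\delta .
\]
Thus $n\ge\delta+1+(\delta-1)\delta=\delta^2+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume that $n\le(\delta+1)^2$. By Proposition~\ref{prop:short}, it suffices to rule out $c\ge\delta+4$. In that case Theorem~\ref{thm:key} applies by Proposition~\ref{prop:thin2}, and (a) is impossible because $(\delta+4)(\delta-1)>(\delta+1)^2$.

In (b) we have $\tau g\ge\delta+3$. For $\tau\ge\delta/3+1$ this follows from $g\ge3$. For $2\le\tau\le\delta/3+1$ it holds because the concave function $\tau(\delta-2\tau+1)$ is at least $\delta+3$ at both ends of this interval. Hence $n\ge\delta+1+(\delta-1)(\delta+3)>(\delta+1)^2$, a contradiction.
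\end{proof}

\medskip
\noindent{\bf\underline{Proof sketch.}}
Each vertex of $C$ has at least $\delta-2$ neighbors outside $C$. Call a component $K$ \emph{$R$-light}, for a set $R\subseteq V(C)$, if at most $|V(K)|$ edges join $K$ to $R$. If all components are $R$-light, then at least $(\delta-2)|R|$ vertices lie outside $C$. So we look for such a set $R$ of size about $\delta$ or more.

The first candidate is $R=V(C)$. If a thin component is not light, then an average-degree argument finds in it a block that provides $\tau$ attachments, pairwise joined by paths with $g$ internal vertices, where $\tau g\ge\delta$. We take such a block with $g$ as small as possible, and let $R$ consist of the $g$ vertices following each of these attachments on $C$. Since $C$ is longest, no other component links two vertices of $R$ by a path with more than $g-2$ internal vertices. By the choice of $g$, all other components are then $R$-light. Table~\ref{tab} shows where each part of the argument is carried out.

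\begin{table}[htbp]
\centering
\caption{Outline of the proofs.}\label{tab}
\small
\begin{tabular}{lll}
\hline
\textbf{Situation}&\textbf{Tools}&\textbf{Location}\\
\hline
All components are thin&Theorem~\ref{thm:local} and a minimal block&Subsection~\ref{sec:key}\\
Some component has many attachments&Lemmas~\ref{lem:cross} and~\ref{lem:crude}&Subsection~\ref{sec:many}\\
$c\le\delta+3$&Theorem~\ref{thm:local} with $q=\delta-2$&Subsection~\ref{sec:short}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:pre}

We write $|F|$ and $e(F)$ for the numbers of vertices and edges of a graph $F$. For vertex sets or subgraphs $A,B$, we write $e(A,B)$ for the number of edges between them, $N_A(B)$ for the set of vertices of $A$ with a neighbor in $B$, and $d_A(v)$ for the number of neighbors of $v$ in $A$.

Fix an orientation of $C$. Let $x^{+i}$ be the $i$th vertex after $x$ on $C$, and let $X^{+i}=\{x^{+i}:x\in X\}$. Let $\ell(x,y)$ be the length of the path from $x$ to $y$ along $C$. If a component $H$ has at least two attachments, they cut $C$ into paths, which we call the \emph{segments} of $H$.

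For distinct attachments $x,y$ of $H$, let $g_H(x,y)\ge1$ be the largest number of internal vertices of an $(x,y)$-path whose interior is nonempty and lies in $H$. Thus $g_H(x,y)=1$ exactly when $x$ and $y$ have the same unique neighbor in $H$. For $R\subseteq V(C)$, let $\gamma_H(R)$ be the maximum of $g_H(x,y)$ over distinct attachments $x,y\in R$, or $0$ if there is no such pair.

As in every graph of minimum degree $\delta\ge2$, we have $c\ge\delta+1$. Every component $H$ satisfies $|H|\ge\delta+1-t(H)$. If all components other than $H$ are $R$-light, then counting the edges from $R$ to $G-V(C)$ gives
\begin{equation}\label{eq:count}
n\ge c+|H|+(\delta-2)|R|-e(H,R).
\end{equation}
In the same way, $n\ge c(\delta-1)$ if all components are $V(C)$-light.

The first lemma is the classical crossing argument; compare~\cite[Lemma~1]{WZ}.

\begin{lemma}\label{lem:cross}
Let $x,y$ be distinct attachments of a component $H$.
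\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item We have $\ell(x,y)\ge g_H(x,y)+1$. In particular, no two attachments of $H$ are consecutive on $C$, and $c\ge2t(H)$.
\item Let $1\le i\le\ell(x,y)$ and $1\le j\le\ell(y,x)$. If $x^{+i}$ and $y^{+j}$ are attachments of a component $K\ne H$, then
\[
g_H(x,y)+g_K(x^{+i},y^{+j})\le i+j-2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace the path from $x$ to $y$ along $C$ by a longest path through $H$. If $x^{+i}=y$ or $y^{+j}=x$, then (ii) follows by applying (i) to both $H$ and $K$. Otherwise, go from $x$ through $H$ to $y$, backwards along $C$ to $x^{+i}$, through $K$ to $y^{+j}$, and forwards along $C$ to $x$. With longest paths through $H$ and $K$, this cycle has length $c-i-j+g_H(x,y)+g_K(x^{+i},y^{+j})+2$, which is at most $c$.
\end{proof}

Suppose that $t(H)\ge2$. The \emph{position} $p(u)\ge1$ of a vertex $u\in V(C)$ with respect to $H$ is $\ell(x,u)$, where $x$ is the last attachment of $H$ strictly before $u$. For distinct attachments $u,v$ of a component $K\ne H$, we have
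\begin{equation}\label{eq:pos}
g_K(u,v)\le p(u)+p(v)-3 .
\end{equation}
This follows from Lemma~\ref{lem:cross}(i) if the two positions are measured from the same attachment, and from Lemma~\ref{lem:cross}(ii) otherwise.

\begin{lemma}\label{lem:one}
Let $K$ be a component and $R\subseteq V(C)$. Put $t=t(K)$ and $t_R=|N_R(K)|$.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item If $u\in V(K)$ has no neighbor in $R$, then $d_K(u)\ge\delta-t+t_R$.
\item If $|K|\ge2$ and $|N_K(R)|=1$, then $e(K,R)\le|K|-(\delta+1-t)$.
\item If $t_R\le1$, then $K$ is $R$-light. The same holds if $|K|\ge2$, $t\le\delta+1$ and $\gamma_K(R)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $u$ has at most $t-t_R$ neighbors on $C$. In (ii), we have $e(K,R)=t_R$, and (i) gives $|K|\ge\delta-t+t_R+1$. The first part of (iii) is clear. If $t_R\ge2$ and $\gamma_K(R)\le1$, then $|N_K(R)|=1$, so the second part follows from (ii).
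\end{proof}

For $g\ge2$, a \emph{$g$-partition} of a component $H$ is a partition of $V(H)$ in which any two vertices from different parts are joined by a path in $H$ with at least $g$ vertices. Call two distinct attachments \emph{equivalent} if a single part contains all the neighbors in $H$ of both. This divides the attachments into \emph{classes}. Inequivalent attachments $x,y$ have neighbors in different parts, so $g_H(x,y)\ge g$. Hence there are at most $\tau(H)$ classes. The partition into single vertices is a $2$-partition with exactly $\tau(H)$ classes.

\begin{lemma}\label{lem:classes}
Suppose that $H$ has $t$ attachments and a $g$-partition with $\tau\ge2$ classes. Then there is a set $T$ of $\tau$ attachments such that $g_H(x,y)\ge g$ for all distinct $x,y\in T$, and each segment starting in $T$ has at least $g$ internal vertices. Consequently,
\[
c\ge\tau(g+1)+2(t-\tau)\qquad\text{and}\qquad c+|H|\ge\delta+1+\tau g+(t-\tau).
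\]
\end{lemma}

\begin{proof}
From each class choose an attachment such that the next attachment along $C$ lies in another class, and apply Lemma~\ref{lem:cross}(i). The last inequality uses $|H|\ge\delta+1-t$.
\end{proof}

Our partitions will come from blocks, by way of the following theorem.

\begin{theorem}[Fan~\cite{Fan}]\label{thm:fan}
Any two distinct vertices $u,v$ of a $2$-connected graph $B$ are joined by a path of length at least $(2e(B)-d_B(u)-d_B(v))/(|B|-2)$.
\end{theorem}

Let $B$ be a block of a component $K$ with $|K|\ge2$. Each component of the graph $K-E(B)$ contains exactly one vertex of $B$. The vertex sets of these components are the \emph{branches} of $B$. Define
\[
D(B)=\frac{2e(B)}{|B|-1},\qquad
g(B)=\begin{cases}2&\text{if }|B|=2,\\ \max\{3,\lfloor D(B)\rfloor\}&\text{if }|B|\ge3.\end{cases}
\]
Note that $D(B)\le|B|$ and $g(B)\ge\lfloor D(B)\rfloor$.

\begin{lemma}\label{lem:block}
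The branches of $B$ form a $g(B)$-partition of $K$.
\end{lemma}

\begin{proof}
It suffices to join any two vertices of $B$ by a path in $B$ with at least $g(B)$ vertices. We may assume that $h:=|B|\ge3$. Then $B$ is $2$-connected, so there is such a path with at least three vertices, and $D:=D(B)>2$. Theorem~\ref{thm:fan} gives a path of length at least $(D-2)(h-1)/(h-2)>D-2$. It has more than $D-1$ vertices, and so at least $\lfloor D\rfloor$.
\end{proof}

We write $\tau(B)$ for the number of classes of this partition.

\section{An average-degree estimate for one component}\label{sec:local}

In this section we show that a component with many edges to $R$ must contain a block that provides many attachments or long paths.

Let $K$ be a component and $R\subseteq V(C)$, and suppose that $|N_R(K)|\ge2$ and $|N_K(R)|\ge2$. Call a block of $K$ \emph{essential} if at least two of its branches meet $N_K(R)$. For such a block $B$, the bipartite graph that records the adjacencies between branches and vertices of $R$ has at least two non-isolated vertices on each side. It therefore has two disjoint edges, and Lemma~\ref{lem:block} gives
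\begin{equation}\label{eq:ess}
\tau(B)\ge2\qquad\text{and}\qquad g(B)\le\gamma_K(R).
\end{equation}

The \emph{core} $K_0$ is the union of the essential blocks. Equivalently, it is the union of all paths in $K$ with both ends in $N_K(R)$. It is a connected induced subgraph containing $N_K(R)$, and each component of $K-V(K_0)$ has exactly one neighbor in $K_0$. For $v\in V(K_0)$, let $w(v)$ be the total order of the components of $K-V(K_0)$ that are adjacent to $v$. Then
\begin{equation}\label{eq:excess}
e(K,R)-|K|=\sum_{v\in V(K_0)}\bigl(d_R(v)-1-w(v)\bigr),
\end{equation}
and the minimum degree condition gives
\begin{equation}\label{eq:w}
w(v)\ge\delta-d_{K_0}(v)-d_C(v).
\end{equation}

For $q\ge3$, call a block $B$ \emph{$q$-rich} if $\tau(B)\ge2$ and $g(B)\ge\max\{3,\,q-2\tau(B)+1\}$.

\begin{lemma}\label{lem:avg}
If $K$ is $q$-thin and no essential block is $q$-rich, then
\[
\sum_{v\in V(K_0)}\bigl(d_{K_0}(v)+2d_C(v)-q-1\bigr)\le0 .
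\]
\end{lemma}

\begin{proof}
Put $t=t(K)$. An essential block exists, so $\tau(K)\ge2$ by~\eqref{eq:ess}, and thus $t+\tau(K)\le q-1$. For distinct $u,v\in V(K)$, the common neighbors of $u$ and $v$ on $C$ are pairwise strongly attached. Therefore
\begin{equation}\label{eq:two}
d_C(u)+d_C(v)\le t+\tau(K)\le q-1.
\end{equation}

Choose $\rho\in V(K_0)$ with $m:=d_C(\rho)$ maximum, and put $\varepsilon=\max\{0,2m-q-1\}$. For an essential block $B$, let $b=b(B)$ be its vertex in the branch containing $\rho$. The sets $V(B-b)$ partition $V(K_0)\setminus\{\rho\}$, so the sum in the lemma equals
\[
(2m-q-1)+\sum_{B\text{ essential}}\bigl(2e(B)+2e(B-b,C)-(q+1)(|B|-1)\bigr).
\]
Suppose that it is positive. Then some essential block $B$, of order $h$ say, satisfies
\[
\Phi:=2e(B)+2e(B-b,C)-(q+1)(h-1)+\varepsilon>0 .
\]

Assume first that $B$ is an edge $bv$, so that $\Phi=2d_C(v)-q+1+\varepsilon$. If $\varepsilon=0$, then $\Phi\le d_C(v)+m-q+1$. If $\varepsilon>0$, then $\Phi=2(d_C(v)+m-q)$. In both cases~\eqref{eq:two} gives $\Phi\le0$. Hence $h\ge3$.

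Put $D=D(B)$, $\tau=\tau(B)$ and $\sigma=q-2\tau$. From $\tau\le t$ and $t+\tau\le q-1$ we get
\[
\sigma\ge1\qquad\text{and}\qquad t\le\sigma+\tau-1 .
\]
We shall prove that $D>\sigma+1$. Then $g(B)\ge\max\{3,\sigma+1\}$, so $B$ is $q$-rich, which is a contradiction.

Say that an attachment is \emph{confined} to a branch of $B$ if that branch contains all of its neighbors in $K$. Let $k$ be the number of branches to which some attachment is confined. Then exactly $\tau-k$ attachments are not confined to any branch. Let $s$ be the number of attachments confined to a branch not containing $\rho$. Each of these has at most one neighbor in $B-b$, and the attachments confined to the branch of $\rho$ have none. Thus $e(B-b,C)\le(\tau-k)(h-1)+s$, and
\begin{equation}\label{eq:phi}
0<\Phi\le(D-\sigma-1-2k)(h-1)+2s+\varepsilon .
\end{equation}

If $k=0$, then $s=0$ and $m\le t=\tau<q/2$. So $\varepsilon=0$, and~\eqref{eq:phi} gives $D>\sigma+1$.

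Now let $k\ge1$. If $\varepsilon=0$, we use $s\le t-(\tau-k)\le\sigma+k-1$. If $\varepsilon>0$, we note that no neighbor of $\rho$ is counted by $s$, so that $s+m\le t$ and $2s+\varepsilon\le2t-q-1\le\sigma-3$. In both cases $2s+\varepsilon\le2(\sigma+k-1)$, and~\eqref{eq:phi} yields
\begin{equation}\label{eq:last}
(\sigma+1+2k-D)(h-1)<2(\sigma+k-1).
\end{equation}
If $D\le3$, the left side of~\eqref{eq:last} is at least $2(\sigma+2k-2)$. If $3\le D\le\sigma+1$, it is at least $(\sigma+1+2k-D)(D-1)$, because $h\ge D$. This is a concave function of $D$, with values $2(\sigma+2k-2)$ and $2k\sigma$ at the ends of the interval. Both values are at least $2(\sigma+k-1)$, contrary to~\eqref{eq:last}. Hence $D>\sigma+1$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $3\le q\le\delta$ and $R\subseteq V(C)$. Let $K$ be a $q$-thin component with at least two attachments in $R$. Suppose that $K$ has no $q$-rich block $B$ with $g(B)\le\gamma_K(R)$. Then the following hold.
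\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item $e(K,R)\le|K|-(\delta-q)|N_K(R)|$. In particular, $K$ is $R$-light.
\item If $R=V(C)$ and $c=\delta+1$, then $e(K,R)\le|K|-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t=t(K)$. Since $t\le q-1<\delta$, we have $|K|\ge2$. If $|N_K(R)|=1$, then Lemma~\ref{lem:one}(ii) gives $e(K,R)\le|K|-(\delta-q+2)$, which proves both parts. So we may assume that the core $K_0$ is defined. By~\eqref{eq:ess}, no essential block is $q$-rich. Now~\eqref{eq:excess}, \eqref{eq:w} and Lemma~\ref{lem:avg} give
\begin{equation}\label{eq:chain}
e(K,R)-|K|\le\sum_{v\in V(K_0)}\bigl(d_{K_0}(v)+2d_C(v)-\delta-1\bigr)\le-(\delta-q)|K_0| .
\end{equation}
This proves (i).

For (ii), suppose first that $K_0=K$. Let $B$ be an end-block of $K$, where $B=K$ if $K$ has only one block. Then $\tau(B)\ge2$ by~\eqref{eq:ess}. All but at most one of the vertices of $B$ have at least $\delta-t$ neighbors in $B$, so $g(B)\ge\max\{2,\delta-t\}$. Lemma~\ref{lem:classes} gives
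\[
c\ge2(g(B)+1)+2(t-2)\ge\max\{6,2\delta-2\}>\delta+1,
\]
a contradiction.

Hence $K-V(K_0)$ has a component. It has no neighbor on $C$ and only one neighbor $v$ in $K_0$, so $w(v)\ge\delta$. Also $d_{K_0}(v)+d_C(v)\ge2$, since $v$ lies on a nontrivial path in $K_0$ whose ends have neighbors on $C$. Thus~\eqref{eq:w} holds at $v$ with $2$ to spare, and so does the first inequality of~\eqref{eq:chain}.
\end{proof}

For Theorem~\ref{thm:sharp} we also need a cruder estimate that does not assume thinness.

\begin{lemma}\label{lem:crude}
Let $\delta\ge44$, and let $K$ be a component with $t(K)\le(\delta+3)/2$. If $K$ is not $R$-light, then it has a block $B$ with $\tau(B)\ge2$ and $10\le g(B)\le\gamma_K(R)$.
\end{lemma}

\begin{proof}
Put $t=t(K)$ and $t_R=|N_R(K)|$. Since $t<\delta$, we have $|K|\ge2$, and Lemma~\ref{lem:one} shows that the core $K_0$ is defined.

Let $v\in V(K_0)$. If $w(v)>0$, then Lemma~\ref{lem:one}(i), applied to a vertex counted by $w(v)$, gives $w(v)\ge\delta-t+t_R$. Hence $d_R(v)-1-w(v)\le-(\delta+1-t)$. If $w(v)=0$, then $d_{K_0}(v)\ge\delta-t$ and $d_R(v)-1\le t-1$. In both cases,
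\[
d_R(v)-1-w(v)\le\frac{\delta}{\delta-t}\,d_{K_0}(v)-(\delta+1-t).
\]
The sum in~\eqref{eq:excess} is positive, so
\[
\frac{2e(K_0)}{|K_0|}>\frac{(\delta-t)(\delta+1-t)}{\delta}\ge\frac{(\delta-3)(\delta-1)}{4\delta}>\frac\delta4-1\ge10 .
\]
The numbers $|B|-1$ sum to $|K_0|-1$ over the essential blocks. Hence one of these blocks has $D(B)>10$, and~\eqref{eq:ess} finishes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{thm:key} and Propositions~\ref{prop:thin}--\ref{prop:short}}\label{sec:proofs}

\subsection{Thin components}\label{sec:key}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Suppose first that no component has a $\delta$-rich block. By Theorem~\ref{thm:local}(i) with $q=\delta$ and Lemma~\ref{lem:one}(iii), all components are $V(C)$-light. So $n\ge c(\delta-1)$. If $c\ge\delta+2$, this is at least $\delta^2+\delta-2\ge\delta^2+1$, and (a) holds.

Let $c=\delta+1$. If some component has at least two attachments, then Theorem~\ref{thm:local}(ii) improves the count to $n\ge c(\delta-1)+2=\delta^2+1$. Otherwise each vertex of $C$ is the only attachment of some component, and this component has at least $\delta$ vertices. Then $n\ge(\delta+1)^2$. Again (a) holds.

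Now suppose that $\delta$-rich blocks exist. Among those of all components, choose $B$ with $g:=g(B)$ minimum. Let $H$ be the component containing $B$, and put $\tau=\tau(B)$. Apply Lemma~\ref{lem:classes} to the branches of $B$ to obtain a set $T$, and let
\[
R=\{x^{+i}:x\in T,\ 1\le i\le g\}.
\]
Then $|R|=\tau g$ and $e(H,R)=0$.

Let $K\ne H$ be a component, and let $x^{+i}$ and $y^{+j}$ be distinct attachments of $K$, where $x,y\in T$ and $1\le i,j\le g$. If $x=y$, then $g_K(x^{+i},y^{+j})\le g-2$ by Lemma~\ref{lem:cross}(i). If $x\ne y$, then Lemma~\ref{lem:cross}(ii) gives
\[
g_K(x^{+i},y^{+j})\le i+j-2-g\le g-2 .
\]
Thus $\gamma_K(R)\le g-2$. By the choice of $B$, no $\delta$-rich block $B'$ of $K$ has $g(B')\le\gamma_K(R)$. So $K$ is $R$-light, by Theorem~\ref{thm:local}(i) or Lemma~\ref{lem:one}(iii). Finally, \eqref{eq:count} and Lemma~\ref{lem:classes} give
\[
n\ge c+|H|+(\delta-2)\tau g\ge\delta+1+(\delta-1)\tau g,
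\]
and (b) holds.
\end{proof}

\subsection{Components with many attachments}\label{sec:many}

For $u\in V(C)$, let $W(u)$ be the union of the components adjacent to $u$, so that $|W(u)|\ge\delta-2$. Let $H$ be a component with attachment set $X$, where $t=|X|\ge2$. The sets $X^{+1}$ and $X^{+2}$ consist of the vertices in positions $1$ and $2$, and $H$ has no neighbor in $X^{+1}$. So~\eqref{eq:pos} implies the following.
\begin{quote}
$(\star)$ A component with an attachment in $X^{+1}$ has no other attachment in $X^{+1}\cup X^{+2}$.
\end{quote}
Hence the sets $W(z)$ with $z\in X^{+1}$, together with any one set $W(y)$ with $y\in X^{+2}$, are pairwise disjoint. This gives
\begin{equation}\label{eq:succ}
n\ge c+(t+1)(\delta-2)\ge2t+(t+1)(\delta-2).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $H$, $X$ and $t$ be as above; components with at most one attachment are clearly $\delta$-thin. If $t\ge\delta$, then~\eqref{eq:succ} gives $n\ge\delta^2+\delta-2>\delta^2$. Hence $t\le\delta-1$.

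Suppose that $\tau:=\tau(H)\ge2$. Apply Lemma~\ref{lem:classes} to the partition of $H$ into single vertices to obtain a set $T$, and let $R=X^{+1}\cup T^{+2}$. Then $|R|=t+\tau$ and $e(H,R)=0$. By Lemma~\ref{lem:cross}(ii), no other component has two attachments in $T^{+2}$. Together with $(\star)$, this shows that every other component has at most one attachment in $R$, and so is $R$-light. By~\eqref{eq:count} and Lemma~\ref{lem:classes},
\[
n\ge\delta+1+(t+\tau)+(\delta-2)(t+\tau)=\delta+1+(\delta-1)(t+\tau).
\]
Since $n\le\delta^2$, it follows that $t+\tau\le\delta-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin2}]
We shall often use that $\delta^2+3\delta-7>(\delta+1)^2\ge n$. If a component has at least $\delta+2$ attachments, then~\eqref{eq:succ} gives $n\ge\delta^2+3\delta-2$. So every component has at most $\delta+1$ attachments.

\begin{claim}\label{cl:single}
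No component is a single vertex.
\end{claim}

\begin{proof}
Suppose that $H$ is a single vertex, with attachment set $X$ of size $t\ge\delta$. Let
\[
Q=V(C)\setminus(X^{+1}\cup X^{+2}),\qquad r=|Q|=c-2t .
\]
By~\eqref{eq:succ}, $n\ge\delta^2+\delta-2+r$, so $r\le\delta+3$. A segment of $H$ of length $L$ contributes to $Q$ a run of $L-2$ consecutive vertices, namely those in positions $3,\dots,L$.

At most two segments have length $3$. Indeed, in such a segment the vertex $y$ in position $2$ immediately precedes an attachment of $H$. By $(\star)$ for the reverse orientation, the sets $W(y)$ for these vertices are pairwise disjoint. By $(\star)$ itself, they avoid the sets $W(z)$ with $z\in X^{+1}$. Three such segments would therefore give $n\ge2t+(t+3)(\delta-2)\ge\delta^2+3\delta-6$.

Let $K$ be a component with an attachment $z\in X^{+1}$. Its other attachments lie in $Q$, by $(\star)$, and no two are consecutive. A run of $\lambda\ge2$ vertices contains at most $2\lambda/3$ of them, and at most two runs have exactly one vertex. Hence $t(K)\le1+(2r+2)/3<\delta$, and so $|K|\ge2$.

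\smallskip
\noindent\emph{Case 1: $r\ge5$.} Some segment, starting at $x$ say, has length at least $4$. Let $R=X^{+1}\cup\{x^{+2},x^{+3}\}$, so that $e(H,R)=0$. Consider a component $K$ with at least two attachments in $R$. Any pair of these attachments contains a vertex of $X^{+1}$, because $x^{+2}$ and $x^{+3}$ are consecutive. So $|K|\ge2$, and $\gamma_K(R)\le1$ by~\eqref{eq:pos}. By Lemma~\ref{lem:one}(iii), all components are $R$-light. Now~\eqref{eq:count} gives
\[
n\ge(2\delta+5)+1+(\delta-2)(\delta+2)>(\delta+1)^2,
\]
a contradiction.

\smallskip
\noindent\emph{Case 2: $r\le4$.} All positions are at most $6$. Let $K$ be a component with an attachment $z\in X^{+1}$, and suppose that $|K|\le\delta-1$. As $t(K)\le5$, the graph $K$ has minimum degree at least $\delta-5\ge|K|/2$. Thus $K$ is $2$-connected, and $g(K)\ge\delta-5$. Every vertex of $K$ has at least two neighbors on $C$, so some attachment $y\ne z$ is strongly attached with $z$. By Lemma~\ref{lem:block}, $g_K(z,y)\ge\delta-5$. But~\eqref{eq:pos} gives $g_K(z,y)\le4$.

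Hence $|W(z)|\ge\delta$ for all $z\in X^{+1}$. The count behind~\eqref{eq:succ} now gives $n\ge2t+t\delta+\delta-2\ge\delta^2+3\delta-2$, a contradiction.
\end{proof}

Let $H$ be any component with attachment set $X$, where $t=|X|\ge2$, and put $R_0=X^{+1}\cup X^{+2}$. An attachment of $H$ in $R_0$ ends a segment of length $2$, so it has only one neighbor in $H$ by Lemma~\ref{lem:cross}(i). Thus $e(H,R_0)\le t$. Also $c+|H|\ge\delta+1+t$. So if $R$ is obtained from $R_0$ by adding vertices that are not attachments of $H$, and all other components are $R$-light, then~\eqref{eq:count} gives
\begin{equation}\label{eq:R}
n\ge\delta+1+(\delta-2)|R|,\qquad\text{and hence}\qquad|R|\le\delta+3 .
\end{equation}

By~\eqref{eq:pos}, every component $K\ne H$ has $\gamma_K(R_0)\le1$. It is $R_0$-light by Claim~\ref{cl:single} and Lemma~\ref{lem:one}(iii). So~\eqref{eq:R} gives $2t\le\delta+3$. As $H$ was arbitrary, Lemma~\ref{lem:crude} applies to every component.

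Finally, suppose that $2t\ge\delta$. Let $P$ be the set of vertices in position at most $6$ with respect to $H$. By~\eqref{eq:pos}, every component $K\ne H$ has $\gamma_K(P)\le9$, and so is $P$-light by Lemma~\ref{lem:crude}.

If some segment, starting at $x$ say, has at least six internal vertices, let $R=R_0\cup\{x^{+3},\dots,x^{+6}\}$. This is a subset of $P$ of size $2t+4\ge\delta+4$, contrary to~\eqref{eq:R}. Hence every segment has at most five internal vertices, and $P=V(C)$. By Lemma~\ref{lem:classes}, $H$ has no block $B$ with $\tau(B)\ge2$ and $g(B)\ge10$. So $H$ too is $V(C)$-light, by Lemma~\ref{lem:crude}. It follows that $n\ge c(\delta-1)\ge(\delta+4)(\delta-1)=\delta^2+3\delta-4$, a contradiction. Therefore $2t\le\delta-1$.
\end{proof}

\subsection{Short cycles}\label{sec:short}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Let $K$ be a component with $t:=t(K)\ge2$. Then $t\le c/2\le\delta-3$. If $\tau(K)\ge2$, then Lemma~\ref{lem:classes} gives $c\ge2t+\tau(K)$. Since $\tau(K)\le t$, this implies $t+\tau(K)\le2c/3\le\delta-3$. So $K$ is $(\delta-2)$-thin.

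Suppose that $K$ has a $(\delta-2)$-rich block $B$, and put $\tau=\tau(B)$. By Lemma~\ref{lem:classes},
\[
\delta+3\ge c\ge\tau\cdot\max\{4,\delta-2\tau\}.
\]
Thus $2\le\tau\le(\delta+3)/4$. But the concave function $\tau(\delta-2\tau)$ exceeds $\delta+3$ at both ends of this interval, a contradiction.

We may therefore apply Theorem~\ref{thm:local}(i) with $q=\delta-2$ and $R=V(C)$. Using $e(K,C)\le(\delta-3)|N_K(C)|$, we obtain
\begin{equation}\label{eq:ratio}
|K|\ge e(K,C)+2|N_K(C)|\ge\frac{\delta-1}{\delta-3}\,e(K,C)>\frac{\delta}{\delta-2}\,e(K,C).
\end{equation}

Now let every component $K$ with an attachment send the weight $|K|/e(K,C)$ along each of its edges to $C$. Consider a vertex $x\in V(C)$. If $x$ is the only attachment of some component, it receives at least $\delta$ from that component. Otherwise it receives more than $\delta$ in total, by~\eqref{eq:ratio}. Hence $n\ge c(\delta+1)\ge(\delta+1)^2$.

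If equality holds, then $c=\delta+1$, every component has an attachment, and every $x\in V(C)$ receives exactly $\delta$. So $x$ is adjacent to exactly one component, which has $\delta$ vertices and no other attachment. By the degree condition, this component and $x$ together form a copy of $K_{\delta+1}$. Thus $G\cong G_\delta$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have proved Harvey's conjecture and, for $\delta\ge44$, found the least order of a graph with minimum degree $\delta$ and a chordless longest cycle. Thomassen's conjecture for graphs of smaller minimum degree is not addressed by our arguments. We finish with two questions.

\subsection{Small minimum degree}

Attach a copy of $K_4$ to each of the three vertices of degree two in $K_{2,3}$, by identifying that vertex with a vertex of the copy. The resulting graph has $14$ vertices, minimum degree $3$ and circumference $4$, and the $4$-cycles of $K_{2,3}$ are chordless. So Theorem~\ref{thm:sharp} fails for $\delta=3$.

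\begin{problem}
Does Theorem~\ref{thm:sharp} hold for every $\delta\ge4$?
\end{problem}

\subsection{A second construction}

Start with a cycle $x_1y_1x_2y_2\cdots x_\delta y_\delta$. Add $\delta-2$ vertices, each adjacent to all of $x_1,\dots,x_\delta$, and attach a copy of $K_{\delta+1}$ to each $y_i$. The block containing the cycle is bipartite with one side of size $\delta$, so the cycle is longest, and it has no chord. The graph has minimum degree $\delta$ and $\delta^2+3\delta-2$ vertices, only $\delta-3$ more than $G_\delta$. This explains why single-vertex components needed separate treatment in Claim~\ref{cl:single}. Half of the vertices of this cycle are not cut-vertices, which suggests a stability question.

\begin{problem}
Let $\delta$ be large, and let $C$ be a chordless longest cycle in a graph with minimum degree $\delta$ and fewer than $\delta^2+3\delta-2$ vertices. Must every vertex of $C$ be a cut-vertex?
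\end{problem}

\begin{thebibliography}{99}

\bibitem{Bir} E.~Birmel\'e, Every longest circuit of a $3$-connected, $K_{3,3}$-minor free graph has a chord, \emph{J. Graph Theory} 58 (2008), 293--298.

\bibitem{CP} L.~Collins (joint work with A.~Pokrovskiy), Chords in longest cycles, talk abstract, Department of Mathematics, London School of Economics.

\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{Fan} G.~Fan, Long cycles and the codiameter of a graph, I, \emph{J. Combin. Theory Ser. B} 49 (1990), 151--180.

\bibitem{Harvey} D.~J.~Harvey, A cycle of maximum order in a graph of high minimum degree has a chord, \emph{Electron. J. Combin.} 24(4) (2017), \#P4.33.

\bibitem{MNZ} J.~Ma, B.~Ning and Z.~Zhao, Longest cycles and Dirac-type results in highly connected graphs, \emph{Int. Math. Res. Not.} (2026), rnag249; arXiv:2606.03696.

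\bibitem{Th89} C.~Thomassen, Configurations in graphs of large minimum degree, connectivity, or chromatic number, \emph{Ann. New York Acad. Sci.} 555 (1989), 402--412.

\bibitem{Th97} C.~Thomassen, Chords of longest cycles in cubic graphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 211--214.

\bibitem{Th18} C.~Thomassen, Chords in longest cycles, \emph{J. Combin. Theory Ser. B} 129 (2018), 148--157.

\bibitem{WZ} H.~Wu and S.~Zhang, Chords of longest cycles in graphs with large circumferences, arXiv:2511.03422 (2025).

\end{thebibliography}

\end{document}
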